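\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\IP}{\mathbb P}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\con}[1]{\stackrel{\cV^{#1}}{\longleftrightarrow}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf CONNECTIVITY BOUNDS FOR THE VACANT SET OF RANDOM\\
INTERLACEMENTS WITHOUT RENORMALIZATION}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Sidoravicius and Sznitman proved that the connectivity function of the vacant
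set of random interlacements on $\IZ^d$, $d\ge 3$, has a stretched exponential
decay at every level $u>u_{**}$. We give a short proof of this theorem. It rests
on the observation that, in well-separated boxes, the interlacement at level $u$
contains independent interlacements at a slightly lower level, with no
exceptional event. This follows from the superposition property of Poisson
processes and one use of the strong Markov property. A single union bound then
gives the theorem.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This note contains an elementary proof of the stretched exponential bound of
Sidoravicius and Sznitman \cite{SS10} on connections in the vacant set of random
interlacements.

Let us recall the setting, leaving details to Section 1. The interlacement
$\cI^u\subseteq\IZ^d$, $d\ge3$, introduced in \cite{Sz10}, is the set of sites
visited by a Poisson cloud of doubly infinite random walk trajectories, whose
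density is proportional to the level $u\ge0$. Its complement $\cV^u$ is the
vacant set. By \cite{Sz10}, \cite{SS09}, there is a value $u_*\in(0,\infty)$ such
that $\cV^u$ percolates for $u<u_*$ and does not for $u>u_*$. We write $B(x,r)$
and $S(x,r)$ for the closed $\ell^\infty$-ball and the $\ell^\infty$-sphere in
$\IZ^d$ with center $x$ and radius $r$, and $\{A\con{u}A'\}$ for the event that
some nearest neighbor path in $\cV^u$ joins $A$ to $A'$. A second critical value
$u_{**}\in[u_*,\infty)$ was defined in \cite{Sz09} through the crossing
probabilities
\begin{equation}\label{0.1}
q_L(u)=\IP\big[B(0,L)\con{u}S(0,2L)\big],\quad L\ge1,
\end{equation}
namely
\begin{equation}\label{0.2}
u_{**}=\inf\big\{u\ge0;\ \lim_{L\to\infty}L^{\ve}q_L(u)=0
\text{ for some }\ve>0\big\}.
\end{equation}
The result we prove is Theorem 0.1 of \cite{SS10}.

\begin{theorem}\label{theo}
Let $d\ge3$ and $u>u_{**}$. There are $\alpha_1,\alpha_2>0$ and $\rho\in(0,1)$,
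which depend only on $d$ and $u$, such that
\begin{equation}\label{0.3}
\IP\big[0\con{u}x\big]\le\alpha_1\exp\{-\alpha_2|x|^\rho\},
\quad\text{for all }x\in\IZ^d.
\end{equation}
\end{theorem}

The proof in \cite{SS10} is a renormalization along dyadic trees. At each scale
the trajectories are cut into excursions, and the Harnack inequality is used to
dominate the excursions that carry the dependence by a sprinkling of new
trajectories, up to an error term. This method comes from \cite{Sz10}. It was
turned into general decoupling inequalities in \cite{Sz12}, see \cite{DRS14} for
a textbook account. Popov and Teixeira \cite{PT15} combined a renormalization
with a finer decoupling, based on soft local times, and obtained exponential
decay, with a logarithmic correction when $d=3$. The exact rate for $d=3$ can be
found in \cite{Pr23}, \cite{GRS}, and the equality $u_*=u_{**}$ in \cite{DGRST}.
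R\'ath \cite{Ra15} gave a short argument that needs no decoupling, but it only
covers levels above an explicit constant and does not reach $u_{**}$. None of
these results is used below.

Here is the idea of our proof. Let $K$ be the union of well-separated boxes
$K_1,\dots,K_n$. Inside $K$, the set $\cI^u$ is the trace of a Poisson collection
of random walks, whose starting points have intensity $u\,e_K$, with $e_K$ the
equilibrium measure of $K$. We record in $K_i$ only the walks that start in
$K_i$. This can only enlarge the vacant set, and it makes the boxes independent.
The walks that are kept are ordinary simple random walks, so there is nothing to
compare except their starting points. Since $e_K$ is almost as large as $e_{K_i}$
on $K_i$, each box still contains an interlacement at a level $v$ close to $u$.
Hence all $n$ boxes are crossed by $\cV^u$ with probability at most $q_L(v)^n$,
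if they have radius $2L$. There is no error term, and $n$ can be a small power of
$L$. The polynomial decay in \eqref{0.2} then pays for a union bound over the
positions of the boxes, so that no induction on scales is needed.

Several ingredients have precedents. Trajectories are sorted according to the set
they enter first in Section 3 of \cite{Sz10} and in (2.17) of \cite{SS10}, as a
preliminary to the analysis of excursions. Comparisons of equilibrium measures
like our Lemma \ref{lem2} appear in Section 1 of \cite{Sz17}. Couplings with
independent interlacements in distant sets, valid outside an exceptional event,
are built in \cite{Be13}, \cite{PT15}. The union bound over sparse families of
boxes or sites met by a path follows \cite{SS10}, \cite{Ra15}. What we add is the
remark that the comparison of equilibrium measures alone yields an error-free
decoupling in the direction required here. We have not seen this stated before.

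The note is organized as follows. Section 1 lists the standard facts we use.
Section 2 proves the decoupling inequality and its consequence for long paths,
Proposition \ref{prop}. Section 3 deduces Theorem \ref{theo} and ends with some
remarks.

The letter $c$ stands for a positive constant depending only on $d$, which may
change from line to line. The constant $c_0$ is fixed in Lemma \ref{lem2}.

\section{Notation and some facts about random interlacements}

We write $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and the
$\ell^\infty$-norm. Let $P_x$ be the law of simple random walk $(X_k)_{k\ge0}$ on
$\IZ^d$, $d\ge3$, started at $x$, and let $g(\cdot,\cdot)$ be its Green function.
For a finite set $K\subset\IZ^d$ we put $H_K=\inf\{k\ge0;X_k\in K\}$ and
$\wt H_K=\inf\{k\ge1;X_k\in K\}$. The equilibrium measure and the capacity of $K$
are
\begin{equation}\label{1.1}
e_K(y)=P_y[\wt H_K=\infty]\,1_K(y),\qquad {\rm cap}(K)=\sum_{y\in K}e_K(y).
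\end{equation}
We need three classical facts, see Chapters 4 and 6 of \cite{LL10}: the last exit
formula $P_z[H_K<\infty]=\sum_{y\in K}g(z,y)e_K(y)$, the bound
$g(z,y)\le c\,|z-y|_\infty^{2-d}$ for $z\ne y$, and the bound
${\rm cap}(B(x,2L))\le c\,L^{d-2}$ for $L\ge1$. Together they give
\begin{equation}\label{1.2}
P_z[H_{B(x,2L)}<\infty]\le c\,\Big(\frac{L}{|z-x|_\infty}\Big)^{d-2}
\le\frac{c\,L}{|z-x|_\infty},\quad\text{when }|z-x|_\infty\ge3L.
\end{equation}

Given a finite measure $m$ on $\IZ^d$, consider a Poisson point process of
trajectories with intensity $\sum_x m(x)P_x$, and let $\cJ(m)$ be the set of sites
visited by these trajectories. By the superposition property of Poisson
processes,
\begin{equation}\label{1.3}
\text{the union of independent copies of $\cJ(m)$ and $\cJ(m')$ has the law of
$\cJ(m+m')$.}
\end{equation}
All we use about random interlacements is their local description, cf.\
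Proposition 1.3 and (1.54) of \cite{Sz10}: for $u\ge0$ and every finite
$K\subset\IZ^d$,
\begin{equation}\label{1.4}
\text{$\cV^u\cap K$ has the law of $K\setminus\cJ(u\,e_K)$.}
\end{equation}
In particular, the law of $\cV^u$ is translation invariant.

\section{The decoupling inequality}

In this section we bound the probability of a long vacant path by a power of
$q_L(v)$. We first show that decoupling follows from a pointwise inequality
between equilibrium measures. A family $\cF$ of subsets of a set $K$ is called
increasing if $V\in\cF$ and $V\subseteq V'\subseteq K$ imply $V'\in\cF$.

\begin{lemma}\label{lem1}
Let $K_1,\dots,K_n$ be disjoint finite subsets of $\IZ^d$ with union $K$, and let
$u,v\ge0$ be such that
\begin{equation}\label{2.1}
u\,e_K(y)\ge v\,e_{K_i}(y),\quad\text{for all $1\le i\le n$ and $y\in K_i$.}
\end{equation}
If $\cF_i$ is an increasing family of subsets of $K_i$ for each $i$, then
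\begin{equation}\label{2.2}
\IP\big[\cV^u\cap K_i\in\cF_i\text{ for all }i\big]
\le\prod_{i=1}^n\IP\big[\cV^v\cap K_i\in\cF_i\big].
\end{equation}
\end{lemma}

\begin{proof}
Put $m_i=v\,e_{K_i}$ for $1\le i\le n$. These measures have disjoint supports, so
$m_0=u\,e_K-\sum_{i=1}^nm_i$ is non-negative by \eqref{2.1}. Take independent
random sets $\cJ_0,\dots,\cJ_n$, with $\cJ_i$ distributed as $\cJ(m_i)$, and call
their union $\cJ$. By \eqref{1.3} and \eqref{1.4}, $K\setminus\cJ$ has the law of
$\cV^u\cap K$. For $1\le i\le n$ we have
$K_i\setminus\cJ\subseteq K_i\setminus\cJ_i$, and therefore
$K_i\setminus\cJ\in\cF_i$ implies $K_i\setminus\cJ_i\in\cF_i$. The latter events
are independent, and by \eqref{1.4} the $i$-th one has probability
$\IP[\cV^v\cap K_i\in\cF_i]$.
\end{proof}

Next we check \eqref{2.1} for boxes that are far apart.

\begin{lemma}\label{lem2}
There is a constant $c_0>0$, depending only on $d$, with the following property.
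Let $L,n\ge1$ and $\ell\ge3$ be integers, and let $x_1,\dots,x_n\in\IZ^d$ satisfy
\begin{equation}\label{2.3}
|x_i-x_j|_\infty\ge2\ell L\,|i-j|,\quad\text{for all }i,j.
\end{equation}
Then the boxes $K_i=B(x_i,2L)$ are disjoint, and their union $K$ satisfies
\begin{equation}\label{2.4}
e_K(y)\ge\Big(1-c_0\,\frac{\log(2n)}{\ell}\Big)\,e_{K_i}(y),
\quad\text{for all $1\le i\le n$ and $y\in K_i$.}
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$ and put $S=S(x_i,\ell L)$. As $\ell\ge3$, the ball $B(x_i,\ell L)$ meets
no $K_j$ with $j\ne i$. A walk started at $y\in K_i$ thus reaches $S$ almost
surely, and does so before visiting any other box. By the strong Markov property
at time $H_S$,
\[
e_K(y)\ge P_y[H_S<\wt H_{K_i}]\,\min_{z\in S}P_z[H_K=\infty]
\ge e_{K_i}(y)\,\min_{z\in S}P_z[H_K=\infty].
\]
For $z\in S$ and $1\le j\le n$, \eqref{2.3} gives
$|z-x_j|_\infty\ge\ell L\max\{1,|i-j|\}$. Hence, by \eqref{1.2},
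\[
P_z[H_K<\infty]\le\sum_{j=1}^n\frac{c}{\ell\max\{1,|i-j|\}}
\le c_0\,\frac{\log(2n)}{\ell}.\qedhere
\]
\end{proof}

The two lemmas and a union bound yield the estimate on which Section 3 relies.

\begin{proposition}\label{prop}
Let $u>v\ge0$, and let $L,n\ge1$ and $\ell\ge3$ be integers such that
\begin{equation}\label{2.5}
c_0\,\frac{\log(2n)}{\ell}\le1-\frac vu.
\end{equation}
Then
\begin{equation}\label{2.6}
\IP\big[0\con{u}S(0,2n\ell L)\big]\le\big((5n\ell)^d\,q_L(v)\big)^n.
\end{equation}
\end{proposition}

\begin{proof}
Consider the events $A^u_x=\{B(x,L)\con{u}S(x,2L)\}$. A path can be stopped at its
first visit to $S(x,2L)$, so $A^u_x$ is determined by $\cV^u\cap B(x,2L)$, and it
is increasing in this set. Its probability is $q_L(u)$. For $1\le i\le n$ let
\[
\Sigma_i=S(0,2i\ell L)\cap L\IZ^d,\quad\text{so that}\quad
|\Sigma_i|\le(4n\ell+1)^d\le(5n\ell)^d.
\]

A path in $\cV^u$ from $0$ to $S(0,2n\ell L)$ visits each sphere $S(0,2i\ell L)$,
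say at $y_i$. Rounding each coordinate of $y_i$ towards zero to a multiple of $L$
gives a point $x_i\in\Sigma_i$ with $y_i\in B(x_i,L)$. The path links $y_i$ to the
origin, which lies outside $B(x_i,2L)$, so $A^u_{x_i}$ occurs. Therefore
\[
\IP\big[0\con{u}S(0,2n\ell L)\big]\le
\sum_{x_1\in\Sigma_1,\dots,x_n\in\Sigma_n}
\IP\big[A^u_{x_1}\cap\dots\cap A^u_{x_n}\big].
\]
In each term $|x_i|_\infty=2i\ell L$, so \eqref{2.3} holds. By Lemma \ref{lem2}
and \eqref{2.5}, the boxes $K_i=B(x_i,2L)$ are disjoint and satisfy \eqref{2.1}.
Lemma \ref{lem1} now bounds each term by $q_L(v)^n$, and there are at most
$(5n\ell)^{dn}$ terms.
\end{proof}

\section{Denouement}

It only remains to choose the parameters in Proposition \ref{prop}.

\begin{proof}[Proof of Theorem \ref{theo}]
Let $u>u_{**}$. By \eqref{0.2} there are $v\in[0,u)$ and $\ve>0$ such that
$L^\ve q_L(v)\to0$ as $L\to\infty$. Fix an integer $k\ge2d/\ve$, and take
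\[
n=\ell,\qquad L=\ell^k.
\]
Condition \eqref{2.5} holds for large $\ell$, and
\[
(5n\ell)^d\,q_L(v)=5^d\ell^{2d}\,q_L(v)\le5^dL^\ve q_L(v)\longrightarrow0,
\quad\text{as }\ell\to\infty.
\]
By Proposition \ref{prop} there is thus $\ell_0\ge3$, depending only on $d$ and
$u$, such that
\begin{equation}\label{3.1}
\IP\big[0\con{u}S(0,2\ell^{k+2})\big]\le e^{-\ell},
\quad\text{for all integers }\ell\ge\ell_0.
\end{equation}
Set $\rho=1/(k+2)$. Given an integer $N\ge0$, let
$\ell=\lfloor(N/2)^\rho\rfloor$, so that $2\ell^{k+2}\le N$. Then
\begin{equation}\label{3.2}
\IP\big[0\con{u}S(0,N)\big]\le e^{\ell_0-\ell}
\le e^{\ell_0+1}\exp\{-(N/2)^\rho\},
\end{equation}
where the first inequality comes from \eqref{3.1} if $\ell\ge\ell_0$ and is
trivial otherwise. Choosing $N=|x|_\infty\ge|x|/\sqrt d$ gives \eqref{0.3}, with
$\alpha_1=e^{\ell_0+1}$ and $\alpha_2=(2\sqrt d)^{-\rho}$.
\end{proof}

\begin{remark}\label{rem}~

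\medskip\noindent
1) A second application of Proposition \ref{prop} shows that \eqref{0.3} holds
for every $\rho<1$, with $\alpha_1,\alpha_2$ also depending on $\rho$. Indeed, fix
$v\in(u_{**},u)$, and let $\rho_1$ be the exponent in \eqref{3.2} at level $v$.
Summing over the starting point of a crossing, we get
$q_L(v)\le C(2L+1)^d\exp\{-(L/2)^{\rho_1}\}$, with $C$ depending on $d$ and $v$.
Take
\[
L=2\big\lceil(\log N)^{2/\rho_1}\big\rceil,\qquad
\ell=\big\lceil(\log N)^2\big\rceil,\qquad
n=\big\lfloor N/(2\ell L)\big\rfloor.
\]
For large $N$, \eqref{2.5} holds and
$(5n\ell)^dq_L(v)\le C(15N^2)^de^{-(\log N)^2}\le e^{-1}$. Hence
\begin{equation}\label{3.3}
\IP\big[0\con{u}S(0,N)\big]\le e^{-n}
\le\exp\Big\{-\frac{N}{(\log N)^{3+2/\rho_1}}\Big\},\quad\text{for large }N.
\end{equation}
This improves on \eqref{0.3}, although it is weaker than the bounds of
\cite{PT15}, \cite{Pr23}, \cite{GRS}.

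\medskip\noindent
2) The direction of monotonicity in Lemma \ref{lem1} matters. For fixed $x\ne y$,
a single trajectory can visit both sites, so $\IP[x,y\in\cI^u]$ is of order $u$
as $u\to0$. On the other hand $\IP[x\in\cI^{\lambda u}]\,\IP[y\in\cI^{\lambda u}]$
is of order $u^2$ for any fixed $\lambda>0$. Thus for events that are increasing
in $\cI^u$, which the inequalities of \cite{Sz12}, \cite{PT15} also cover, no
sprinkling by a factor independent of $u$ can remove the error term.
\hfill$\square$
\end{remark}

\end{document}
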